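\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title{Rigidity of symmetric varieties without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\cO{{\mathcal{O}}}
\def\cI{{\mathcal{I}}}
\def\cJ{{\mathcal{J}}}
\def\lra{\longrightarrow}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}

\begin{document}

\begin{abstract}
We give a short uniform proof of the infinitesimal rigidity of smooth projective
symmetric varieties of Picard number one. It uses no classification, no projective
model and no computation with Bott's theorem, and it applies whenever the
complement of the open orbit is ample. The main observation is that the singular
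scheme of this divisor is reduced.
\end{abstract}

\maketitle

\section{Introduction}

A complex projective manifold $X$ is infinitesimally rigid when $H^1(X,T_X)=0$.
Rational homogeneous spaces have this property by a theorem of Bott \cite{bott}.
For spherical varieties it can fail, even in Picard number one \cite{pp}. That it
holds for all smooth projective {\it symmetric} varieties of Picard number one was
established by Manivel, as the Proposition in the introduction of \cite{man}.

The known proof runs through a list. Ruzzi classified these varieties by their
colored fans \cite{ruzzi1}, and then identified them one by one \cite{ruzzi2}.
Rigidity is checked separately for
\begin{enumerate}
\item the homogeneous ones \cite{bott},
\item four hyperplane sections of homogeneous spaces \cite{bfm},
\item the Cayley Grassmannian $CG$, which completes $G_2/SO_4$ \cite{kp},
\item the double Cayley Grassmannian $DG$, which completes $G_2$ \cite{man}.
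\end{enumerate}
In the last two cases one first realizes the variety as the zero locus of a section
of a homogeneous bundle, and then applies Bott's theorem to each term of two
twisted Koszul complexes. Later work \cite{cfl,kp2} deals with global rigidity, for
the varieties in (2) and (4).

In this note we treat all the cases at once, without knowing what they are. Call
{\it boundary} the complement of the open orbit, with its reduced structure.

\medskip\noindent {\bf Theorem}.
{\it Let $X$ be a smooth projective symmetric variety whose boundary $D$ is ample.
Then $H^1(X,T_X)=0$. In particular this holds when $X$ has Picard number one.}

\medskip
The idea is that any deformation of $X$ carries $D$ along without changing its
singularities, while the pair $(X,D)$ has no such deformation. There are three steps.
\begin{enumerate}
\item The sheaf of vector fields tangent to $D$ has no $H^1$ (Section 3).
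\item The singular scheme $\Sigma$ of $D$ is reduced (Section 4).
\item Hence every section of $\cO_\Sigma(D)$ extends to $X$, and the Theorem follows
(Section 5).
\end{enumerate}
We quote three general results, each stated where it is needed: Luna's slice
theorem, the Kawamata--Viehweg vanishing theorem, and functorial resolution of
singularities. Everything that is specific to symmetric varieties is proved here.

The first step follows Bien and Brion \cite{bb}, who approached the rigidity of
regular varieties through logarithmic vector fields, and Pasquier and Perrin
\cite{pp}, who reached other varieties by blowing up. The results of \cite{pp}
require the components of the boundary to be smooth, which is not the case for
$DG$. The second step is what allows us to handle a singular boundary, and we have
not found it in the literature. The local structure theorem of Section 2 is due to
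Brion, Luna and Vust \cite{blv}. Its proof by a moment map comes from Knop
\cite{knop1}, as does the use, in Section 4, of vector fields attached to
semi-invariant functions.

\section{Local structure}

\subsection{Symmetric varieties}
Let $G$ be a connected complex reductive group with Lie algebra $\fg$, let $\theta$
be an involution of $G$, and let $H$ be a closed subgroup with Lie algebra
$\fg^\theta$. A symmetric variety is a normal irreducible $G$-variety with an open
orbit $U\simeq G/H$. This includes the setting of \cite{ruzzi1,ruzzi2}, where $G$ is
semisimple and $G^\theta\subset H\subset N_G(G^\theta)$. Since $H$ is reductive,
$U$ is affine, so the boundary has pure codimension one. On a projective manifold of
Picard number one it is a nonzero effective divisor, and is therefore ample.

We fix a Borel subgroup of $G$, with a maximal torus. We also fix a nondegenerate
symmetric form $(\,,)$ on $\fg$, invariant under $G$ and $\theta$, that extends the
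Killing form of $[\fg,\fg]$. For $x\in U$, the isotropy algebra $\fg_x$ and its
orthogonal $\fg_x^\perp$ are the $+1$ and $-1$ eigenspaces of an involution
$\theta_x$ of $\fg$, conjugate to $\theta$. An element of $\fg$ and the vector field
it induces are denoted by the same letter.

\subsection{Charts}
Let $Y$ be a smooth projective symmetric variety, and $A$ an ample divisor supported
on its boundary. The sections of $\cO_Y(A)$ are regular functions on $U$, and they
form a $G$-module. Let $s$ be a highest weight vector in this module, and
$Y_s\subset Y$ the affine open set where the section $s$ does not vanish. The
stabilizer $P$ of the line $\CC s$ is a parabolic subgroup that depends only on the
weight of $s$. We denote by $N$ its unipotent radical.

We use Luna's theorem in the following form \cite[III.1]{luna}: a smooth affine
variety with a dense orbit under a reductive group $L$ is a homogeneous vector
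bundle $L\times^RV$, for some reductive subgroup $R\subset L$ and some $R$-module $V$.

\begin{lemma}\label{chart}
Let $x_0\in U\cap Y_s$.
\begin{enumerate}
\item We have $\fg=\fp+\fg_{x_0}$ and $U\cap Y_s=Px_0$.
\item There are a Levi subgroup $L$ of $P$ with $\theta_{x_0}(\fl)=\fl$, a reductive
subgroup $R\subset L$, an $R$-module $V$, and a $P$-equivariant isomorphism
$$Y_s\simeq P\times^RV$$
under which $Lx_0$ is open in $L\times^RV$.
\item Suppose that the boundary has simple normal crossings on $Y_s$. Then there are
linear coordinates $v_1,\ldots,v_r$ on $V$ such that the image of $R$ in $GL(V)$ is
the full diagonal torus, and the boundary is $P\times^R\{v_1\cdots v_r=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
View the weight of $s$ as a semisimple element $\lambda\in\fg$. The eigenvalues of
$\mathrm{ad}\,\lambda$ are rational, the positive ones are those on $\fn$, and the
centralizer of $\lambda$ is a Levi subgroup of $P$. In particular $N$ acts simply
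transitively on $\lambda+\fn$. Define a $P$-equivariant map $\mu:Y_s\to\fg$ by
$$(\mu(x),a)=\frac{a\cdot s}{s}(x),\qquad a\in\fg .$$
For $a\in\fp$ the right hand side is $(\lambda,a)$, so $\mu$ takes its values in
$\lambda+\fp^\perp=\lambda+\fn$. Thus the centralizer $L$ of $\mu(x_0)$ is a Levi
subgroup of $P$, and if $S$ is the fiber of $\mu$ through $x_0$, the action gives an
isomorphism $N\times S\simeq Y_s$.

Let $x\in U\cap Y_s$. The function $a\cdot s$ vanishes at $x$ for every $a\in\fg_x$,
which means that $\theta_x\mu(x)=-\mu(x)$. So $\theta_x$ preserves the centralizer of
$\mu(x)$, and sends the negative eigenspaces of $\mathrm{ad}\,\mu(x)$ into $\fn$.
Writing an element $a$ of such an eigenspace as $(a+\theta_xa)-\theta_xa$, we get
$\fg=\fg_x+\fp$. Hence every $P$-orbit in the irreducible variety $U\cap Y_s$ is
open, and (1) follows. In particular $Lx_0=U\cap S$ is open in the smooth irreducible
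affine variety $S$, and Luna's theorem yields (2).

By (1), the boundary meets the fiber $V$ in the complement of an open $R$-orbit.
Homotheties commute with $R$, so they preserve this orbit, and every irreducible
component of its complement is a cone. Under the hypothesis of (3), the components of
the boundary that meet $Y_s$ cut out $R$-stable smooth hypersurfaces of $V$, which
are transverse. Being smooth cones they are hyperplanes, and their equations
$v_1,\ldots,v_r$ are linearly independent. An $R$-stable complement to their
intersection meets the open orbit, so it is the whole of $V$. Therefore the $v_i$ are
coordinates on $V$, in which $R$ acts diagonally, and transitively on $(\CC^*)^r$.
\end{proof}

\begin{coro}\label{free}
Two highest weight vectors of $H^0(Y,\cO_Y(A))$ with the same weight are proportional.
\end{coro}

\begin{proof}
Their quotient is invariant under $P$, which has a dense orbit.
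\end{proof}

\begin{coro}\label{gen}
If the boundary $\Delta$ of $Y$ has simple normal crossings, then $\fg$ generates
the vector bundle $T_Y(-\log\Delta)$.
\end{coro}

\begin{proof}
Replacing $A$ by a multiple, we may suppose that $\cO_Y(A)$ is globally generated.
Its sections are spanned by the $G$-translates of highest weight vectors, so every
$G$-orbit meets some $Y_s$, and hence the corresponding fiber $V$. Along $V$, the Lie
algebra of $R$ provides the vertical fields $v_i\partial/\partial v_i$, while $\fp$
surjects onto the tangent space of the base $P/R$.
\end{proof}

\section{Logarithmic vector fields}

For a reduced divisor $D$ on a smooth variety $X$, with local equation $t$, we denote
by $T_X(-\log D)$ the sheaf of vector fields $v$ such that $v(t)\in(t)$.

\subsection{Normal crossings}
The Kawamata--Viehweg theorem \cite[9.1.18]{laz} asserts that a divisor $C$ on a
projective manifold has no higher cohomology, as soon as its difference with the
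canonical divisor is numerically the sum of an ample $\QQ$-divisor and of a simple
normal crossing $\QQ$-divisor with coefficients in $[0,1)$. The next statement is
essentially due to Bien and Brion \cite{bb}. It is the easy case, that of an affine
open orbit, of a vanishing theorem of Knop \cite{knop2}.

\begin{prop}\label{kv}
Let $Y$ be a projective manifold, and $A$ an effective ample divisor whose support
$\Delta$ has simple normal crossings. Suppose that $E=T_Y(-\log\Delta)$ is globally
generated. Then for any nef divisor $M$,
$$H^i(Y,Sym^jE\otimes\cO_Y(M))=0\qquad\text{for } i>0,\ j\ge 0.$$
\end{prop}

\begin{proof}
Let $n=\dim Y$ and let $p:\PP(E)\to Y$ be the bundle of one dimensional quotients.
Its tautological class $\xi$ is nef and relatively ample. The groups in question are
the cohomology groups of $C=j\xi+p^*M$. Since $\det E=-K_Y-\Delta$, we have
$K_{\PP(E)}=-n\xi-p^*\Delta$, so that
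$$C-K_{\PP(E)}=\big((n+j)\xi+p^*(M+\delta A)\big)+p^*(\Delta-\delta A).$$
For a small rational number $\delta>0$ the first term is ample, and the second one
has simple normal crossings and coefficients in $(0,1)$.
\end{proof}

\subsection{Singular boundaries}
A pair $(X,D)$ as above has a functorial resolution $\pi:Y\to X$. This is a
composition of blowups with smooth centers lying over $D$, such that
$\Delta=\pi^{-1}(D)_{red}$ has simple normal crossings, and its formation commutes
with smooth morphisms and with local analytic isomorphisms of pairs
\cite{bm}, \cite[Chapter 3]{kollar}. Consequently the action of an algebraic group on
$(X,D)$ lifts to $(Y,\Delta)$. So does the flow of a local vector field tangent to
$D$, which gives (see \cite[\S 4]{gkk})
\begin{equation}\label{push}
\pi_*T_Y(-\log\Delta)=T_X(-\log D).
\end{equation}

{\it From now on, $X$ is a smooth projective symmetric variety with ample boundary $D$.}

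\begin{coro}\label{van}
$H^1(X,T_X(-\log D))=H^1(X,\cO_X(D))=H^2(X,\cO_X)=0$.
\end{coro}

\begin{proof}
The resolution $Y$ is a symmetric variety with boundary $\Delta$. Since $\pi$ is a
composition of blowups, there is an exceptional divisor $F$ such that $A=k\pi^*D-F$
is ample for large $k$. It is then effective with support $\Delta$, after increasing
$k$ if necessary. By Corollary \ref{gen}, Proposition \ref{kv} applies, and
$T_Y(-\log\Delta)$, $\pi^*\cO_X(D)$ and $\cO_Y$ have no higher cohomology. The $H^1$
of a direct image injects into the $H^1$ of the sheaf itself, so the first two groups
vanish, by (\ref{push}) and the projection formula. The third one is a birational
invariant of projective manifolds.
\end{proof}

\section{The singular scheme of the boundary}

Let $\cJ\subset\cO_X$ be the Jacobian ideal of $D$, generated by a local equation $t$
and its derivatives $v(t)$, $v\in T_X$. It defines a $G$-stable subscheme $\Sigma$,
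supported on the singular locus of $D$. In order to prove that $\Sigma$ is reduced,
we need to produce vector fields transverse to $D$. We will get them from Euler fields.

\subsection{Euler fields}
Let $s\in H^0(X,\cO_X(kD))$, $k>0$, be a highest weight vector such that $D\cap X_s$
is smooth and nonempty. Then $r=1$ in Lemma \ref{chart}(3). In other words, $X_s$ is a
$P$-homogeneous line bundle, with zero section $D\cap X_s$. Its Euler vector field
$\varepsilon$ is $P$-invariant and satisfies
\begin{equation}\label{euler}
\varepsilon=0\quad\text{and}\quad \varepsilon(t)/t=1\qquad\text{along }D\cap X_s .
\end{equation}
We control the poles of $\varepsilon$ on $X$ by showing that it is the gradient of a
logarithmic form. Fix an orthonormal basis $(e_j)$ of $\fg$.

\begin{lemma}\label{poles}
One can write $\varepsilon=\sum_ju_je_j$, where the $u_j$ are rational functions with
at most simple poles. These poles lie in the zero divisor of $s$, and none of them
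is a component of $D$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma \ref{chart}, and decompose $\fl=\fl^+\oplus\fl^-$ under
$\theta_{x_0}$. The field $\varepsilon$ is tangent to $L\times^RV$, in which $Lx_0$
is open, and $\fl^+\subset\fg_{x_0}$. So $\varepsilon(x_0)=z(x_0)$ for some
$z\in\fl^-$. This tangent vector is fixed by the stabilizer of $x_0$ in $L$, hence
$[\fl^+,z]\subset\fg_{x_0}\cap\fl^-=0$. It follows that $z$ is orthogonal to
$[\fl^+,\fl^-]$. Being orthogonal to $\fl^+$, it is orthogonal to $[\fl,\fl]$. It is
also orthogonal to $\fn$ and to $\fg_{x_0}$.

Therefore the linear form $(z,\cdot)$ on $\fp$ descends to the Lie algebra of the
torus $P/N[L,L]P_{x_0}$. We can write it as $\sum_ic_i\,d\chi_i$, where $c_i\in\CC$
and the $\chi_i$ are characters of $P$ that are trivial on the stabilizer $P_{x_0}$.
The formula $f_i(px_0)=\chi_i(p)$ defines invertible functions on $Px_0=U\cap X_s$.
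Let
$$\omega=\sum_ic_i\frac{df_i}{f_i},\qquad u_j=\omega(e_j).$$
The form $\omega$ is $P$-invariant. The equality $\omega(a)(x_0)=(z,a)$ holds for
$a\in\fp$ by construction, and for $a\in\fg_{x_0}$ because both sides vanish. So it
holds for all $a\in\fg$. Since the tensor $\sum e_j\otimes e_j$ is $G$-invariant, the
vector field $\sum u_je_j$ is $P$-invariant. Its value at $x_0$ is
$\sum(z,e_j)e_j(x_0)=z(x_0)$, so it coincides with $\varepsilon$.

Finally, each $e_j(f_i)/f_i$ is regular on $U\cap X_s$ and has at most simple poles.
It has no pole along a component of $D$, because $e_j$ is tangent to that component.
\end{proof}

\subsection{Reducedness}

\begin{prop}\label{reduced}
The scheme $\Sigma$ is reduced.
\end{prop}

\begin{proof}
Let $\cI$ be the radical of $\cJ$. For large $k$, the sheaf $\cI(kD)$ is generated by
the $G$-translates of the highest weight vectors $s\in H^0(X,\cI(kD))$. It is enough
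to show that each such $s$ is a section of $\cJ(kD)$. This is clear if $s$ vanishes
on $D$. Otherwise $D\cap X_s$ is nonempty, and it is smooth since $s$ vanishes on
$\Sigma$. So we have an Euler field $\varepsilon$ as above.

Work on an open set where $D$ has an equation $t$, and trivialize $\cO_X(kD)$, so
that $s$ becomes a regular function. By Lemma \ref{poles}, the vector field
$s\varepsilon$ is regular, and neither $\varepsilon$ nor
$\varepsilon(t)/t=\sum u_je_j(t)/t$ has a pole along a component of $D$. On each
component, either $s$ vanishes or (\ref{euler}) holds generically. In both cases
$$s\varepsilon=0\qquad\text{and}\qquad s\,\varepsilon(t)/t=s$$
along the component. Since $D$ is reduced, the first equality shows that
$v=s\varepsilon/t$ is a regular vector field, and the second one that $v(t)\equiv s$
modulo $t$. Thus $s\in\cJ$.
\end{proof}

\noindent {\it Remark}. For the Grassmannian $G(n,2n)$, seen as a completion of
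$GL_n$, we recover the classical fact that the submaximal minors of a generic square
matrix generate a radical ideal. Here $s$ can be taken to be a minor, and $v$ is the
derivative with respect to the complementary entry.

\section{Rigidity}

\subsection{Extending sections}
The following property of reduced invariant subschemes is well known for spherical
varieties (compare \cite{bi}).

\begin{lemma}\label{extend}
The restriction map $H^0(X,\cO_X(D))\to H^0(\Sigma,\cO_\Sigma(D))$ is surjective.
\end{lemma}

\begin{proof}
It suffices to lift a highest weight vector $\sigma$ of the target. Since $\Sigma$ is
reduced, no power of $\sigma$ is zero. By Serre vanishing and complete reducibility,
for large $k$ we can lift $\sigma^k$ and $\sigma^{k+1}$ to highest weight vectors
$\tau\in H^0(X,\cO_X(kD))$ and $\tau'\in H^0(X,\cO_X((k+1)D))$. By Corollary
\ref{free}, $\tau^{k+1}$ and $\tau'^{\,k}$ are proportional. Having the same nonzero
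restriction to $\Sigma$, they are equal. So the rational section $\rho=\tau'/\tau$ of
$\cO_X(D)$ satisfies $\rho^k=\tau$ and $\rho^{k+1}=\tau'$, and it is regular because
$X$ is normal. At each point of $\Sigma$ we have $\rho^k=\sigma^k$ and
$\rho^{k+1}=\sigma^{k+1}$, hence $\rho=\sigma$. As $\Sigma$ is reduced, $\rho$
lifts $\sigma$.
\end{proof}

\subsection{Proof of the Theorem}
The map $v\mapsto v(t)/t$ from $T_X$ to $\cO_X(D)/\cO_X$ does not depend on the local
equation $t$, and its image is $\cJ(D)/\cO_X$. We thus have two exact sequences
$$0\lra \cJ(D)\lra\cO_X(D)\lra\cO_\Sigma(D)\lra 0,$$
$$0\lra T_X(-\log D)\lra T_X\lra \cJ(D)/\cO_X\lra 0.$$
We use the three vanishing statements of Corollary \ref{van} in turn. Since
$H^1(\cO_X(D))=0$, the first sequence and Lemma \ref{extend} give $H^1(\cJ(D))=0$.
Since $H^2(\cO_X)=0$, we deduce that $H^1(\cJ(D)/\cO_X)=0$. Since
$H^1(T_X(-\log D))=0$, the second sequence gives $H^1(T_X)=0$. \qed

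\subsection{Back to the double Cayley Grassmannian}
It may be helpful to see what the argument says for $DG$, in the description given in
\cite{man}. The boundary is a hyperplane section, singular along the closed orbit
$\QQ_5\times\QQ_5$, a product of two five dimensional quadrics. By Proposition
\ref{reduced} this orbit is exactly the scheme $\Sigma$. The first order deformations
of the singularities of $D$ therefore form the irreducible module
$H^0(\Sigma,\cO_\Sigma(D))=V_7\otimes V'_7$, where $V_7$ and $V'_7$ are the seven
dimensional representations of the two copies of $G_2$. Lemma \ref{extend} just says
that $H^0(DG,\cO(D))=\CC\oplus V_7\otimes V'_7$ surjects onto this module: all these
deformations are obtained by moving the hyperplane.

\medskip\noindent {\it Question}. The involution was used to prove Lemmas \ref{chart}
and \ref{poles}. Does the Theorem still hold if one only assumes that the open orbit
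is spherical and affine?

\end{document}
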